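\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbf L}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gi}{\mathfrak i}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}

\begin{document}

\title{Morse functions on closed oriented surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu expressed the generating function of the geometric equivalence classes of Morse functions on the $2$-sphere through an elliptic integral. We extend his theorem to closed oriented surfaces of every genus $g$. We then determine, up to a factor $1+o(1)$, the number of classes with $\nu$ critical points, both for fixed $g$ and for $g\to\infty$ with $g\le(\frac12-\ve)\nu$. The largest possible genus is $\frac\nu2-1$. All the formulas are written in terms of the trajectories of one plane hamiltonian system.
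\end{abstract}

\maketitle
\tableofcontents

\section{The main problem}

Let $\Sigma_g$ be a closed, connected, oriented surface of genus $g$. By a \emph{Morse function} we always mean an excellent one: its critical points are nondegenerate and have distinct values. Two Morse functions $f_0,f_1:\Sigma_g\to\bR$ are \emph{geometrically equivalent} if $f_1=l\circ f_0\circ r$ for some orientation preserving diffeomorphisms $r$ of $\Sigma_g$ and $l$ of $\bR$. We write $N_g(\nu)$ for the number of classes with $\nu$ critical points, and set
\[
F_g(t)=\sum_\nu N_g(\nu)\frac{t^\nu}{\nu!}.
\]
The integer $\nu$ is always even. There are $\frac\nu2-g+1$ local extrema, so $g\le\frac\nu2-1$. The problem, raised by Arnold for the sphere and the torus \cite{Ar1,Ar2}, is to compute these numbers and to describe their growth.

The sphere is well understood. The main theorem of Nicolaescu \cite{N1} states that $F_0'$ is the compositional inverse of
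\begin{equation}\label{eq:theta}
\theta(E)=\int_0^E\frac{dP}{\sqrt{P^4/4-P^2+2EP+1}}.
\end{equation}
In \cite{N2} he proved Arnold's conjecture $\log N_0(\nu)\sim\nu\log\nu$. Recently Dhakal, Epstein, Lundberg and Mireles-James \cite{DELM} derived from \eqref{eq:theta} the precise asymptotics of $N_0(\nu)$, by a computer-assisted saddle point analysis.

Much less is known in positive genus. Arnold found $N_1(\nu)=1,16,550$ for $\nu=4,6,8$; see \cite{Ar1} and \cite[\S1.4]{DELM}. Carroll and Galvin \cite[\S3]{CG} ask what structures govern the count on the torus. The best estimate we know is \cite[Thm.~1.4, Cor.~1.3]{DELM}. It compares $\Sigma_g$ with the sphere and determines $N_g(\nu)$, for fixed $g$, up to a factor $\nu^{O(1)}$.

\section{The main results}

The characteristics of Nicolaescu's partial differential equation are governed by the hamiltonian
\[
H(X,P)=(X+P)\bigl(1+\tfrac12XP\bigr).
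\]
For $E>0$ let $(X(\tau),P(\tau))$ be the solution of
\begin{equation}\label{eq:ham}
\dot X=-\pa_PH,\qquad\dot P=\pa_XH,\qquad(X(0),P(0))=(E,0).
\end{equation}
It crosses the first quadrant and arrives at $(0,E)$. The crossing time is $\theta(E)$, because $(\pa_XH)^2=P^4/4-P^2+2EP+1$ on $\{H=E\}$. Define
\[
\Lambda(E)=\frac12\iint_{0<\tau<\tau'<\theta(E)}P(\tau)X(\tau')\,d\tau\,d\tau'-\frac12\int_0^{\theta(E)}(X+P)\,d\tau.
\]

In Section 3 we decompose Reeb graphs into trees, paths and cubic diagrams. In Section 4 we count the trees and the paths. We also show that $\theta$ has a single critical point $E_c$ on $(0,\infty)$, a nondegenerate maximum. Put
\[
\rho=\theta(E_c),\qquad\beta=-\theta''(E_c).
\]
(The numerical data of \cite{DELM} give $\rho\approx1.1397$ and $\beta\approx0.0194$. Our proofs use no numerical information.) For $0<t<\rho$ the equation $\theta(E)=t$ has two solutions $E_-(t)<E_c<E_+(t)$, and Nicolaescu's theorem reads $F_0'=E_-$.

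In Section 5 we compute all the series $F_g$ (Theorem \ref{th:gf}). For the torus the answer is
\begin{equation}\label{eq:torus}
F_1(t)=-\tfrac12\log\theta'(E)+\Lambda(E),\qquad E=E_-(t).
\end{equation}
For $g\ge2$, the product $\theta'(E)^{3g-3}F_g(t)$ is an explicit finite sum of iterated integrals along the trajectory \eqref{eq:ham}.

In Section 6 we prove (Theorem \ref{th:fixed}) that for every fixed $g$
\begin{equation}\label{eq:fixed}
N_g(\nu)\sim\gamma_g\Bigl(\frac{\beta}{8\rho^3}\Bigr)^{\frac{g-1}2}\nu^{\frac{3g-5}2}\rho^{-\nu}\,\nu!.
\end{equation}
Here $\gamma_0=\frac1{2\sqrt\pi}$, $\gamma_1=\frac12$, and $\gamma_{m+1}=2\kappa_m/\Gamma(3m/2)$ for $m\ge1$, where
\[
\sum_{m\ge1}\kappa_mz^m=\log\sum_{m\ge0}e_mz^m,\qquad e_m=\frac{(6m-1)!!}{6^{2m}(2m)!}.
\]
Thus $\gamma_2=\frac5{6\sqrt\pi}$, $\gamma_3=\frac5{16}$, and $N_1(\nu)\sim\frac12(\nu-1)!\,\rho^{-\nu}$. The case $g=0$ of \eqref{eq:fixed} is due to \cite{DELM}.

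In Sections 7 and 8 we let the genus grow, and the second solution $E_+$ enters. Set
\[
A(t)=\int_t^\rho(E_+-E_-)\,dt',\qquad\mu(t)=-\frac{tA'(t)}{A(t)},\qquad
B(t)=\Bigl|\frac{\theta'(E_-)}{\theta'(E_+)}\Bigr|^{1/2}e^{\Lambda(E_+)-\Lambda(E_-)}.
\]
Theorem \ref{th:large} states that $\mu$ is an increasing diffeomorphism $(0,\rho)\to(2,\infty)$, and that
\begin{equation}\label{eq:large}
N_g(\nu)\sim\frac{\nu!\,(g-2)!}{\pi\sqrt{2\pi(g-1)\,t\mu'(t)}}\cdot\frac{B(t)}{A(t)^{g-1}\,t^\nu},\qquad\text{where }\mu(t)=\frac{\nu}{g-1},
\end{equation}
as $g\to\infty$, uniformly for $g\le(\frac12-\ve)\nu$. Together, \eqref{eq:fixed} and \eqref{eq:large} give the asymptotics of $N_g(\nu)$ whenever a positive proportion of the critical points are extrema. We do not obtain asymptotics when this proportion tends to zero; see Section 9.

Several ideas are borrowed. The reduction to cubic graphs and the constants $e_m,\kappa_m$ come from the enumeration of connected labelled graphs \cite{W,JKLP}, where the analogue of \eqref{eq:large} is due to Bender, Canfield and McKay \cite{BCM}. We use the formal Gaussian calculus of \cite{BIZ}, and \eqref{eq:torus} rests on a determinant computation of Gelfand--Yaglom type \cite{GY}. The principle that a second classical solution governs diagrams of high order is a heuristic of Lipatov \cite{Li}. To prove it in our situation we improve a rough concentration estimate by means of Schwinger--Dyson equations, as is done for matrix models in \cite{BG}.

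\section{The anatomy of a Morse graph}

A \emph{Morse graph} is a loopless multigraph on $\{1,\dots,\nu\}$ whose vertices have degree $1$ or $3$, and in which each vertex of degree $3$ has both a lower and a higher neighbor. We rely on the following classification \cite{Ku,Sh}; see also \cite[\S1]{DL} and \cite[\S1.4]{DELM}. \emph{The Reeb graph, with its vertices numbered in the order of the critical values, defines a bijection from the geometric classes on $\Sigma_g$ to the connected Morse graphs with first Betti number $g$.}

We replace the labels by heights in $[0,1]$, so that $1/\nu!$ becomes the volume of a simplex. A half-edge is then described by its height and its direction, that is, by a point of
\[
\Omega=[0,1]\times\{\up,\dn\}.
\]
We order $\Omega$ by height, with $(s,\dn)<(s,\up)$. A function on $\Omega$ is a pair $\eta=(\eta_\up,\eta_\dn)$ of functions on $[0,1]$. We set $(a,b)=\int_\Omega ab$ and
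\[
(a*b)_\up=a_\up b_\dn+a_\dn b_\up+a_\dn b_\dn,\qquad(a*b)_\dn=a_\up b_\dn+a_\dn b_\up+a_\up b_\up.
\]
The trilinear form $(a,b*c)$ is symmetric. Kernels on $\Omega^2$ are defined at every point, and act as integral operators.

A \emph{polynomial} is a finite sum of expressions $\int\eta(h_1)\cdots\eta(h_r)\,d\pi(h_1,\dots,h_r)$, with $\pi$ a finite signed measure on $\Omega^r$. For a bounded symmetric kernel $C$ define a linear functional on polynomials by
\[
\la\eta(h_1)\cdots\eta(h_r)\ra_C=\sum_{\text{pairings of }\{1,\dots,r\}}\ \prod_{\text{pairs }\{i,j\}}C(h_i,h_j).
\]
A pairing together with the positions $h_i$ is called a \emph{diagram}, and the pairs are its edges. If $\pa_h$ is the derivative in the direction $C(h,\cdot)$, then
\begin{equation}\label{eq:ibp}
\la\eta(h)f\ra_C=\la\pa_hf\ra_C.
\end{equation}

Let $G^0(h,h')=1$ if the smaller of $h,h'$ points up and the larger points down, and let $G^0(h,h')=0$ otherwise. Introduce the polynomials
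\begin{gather*}
W(\eta)=\frac t6(\eta,\eta*\eta),\qquad
\mathcal H(\eta)=t\int_0^1H(\eta_\up,\eta_\dn)\,ds=t(1,\eta)+W(\eta),\\
D(\eta)=\frac{t^2}2\iint_{s<s'}\eta_\dn(s)\eta_\up(s')\,ds\,ds'.
\end{gather*}
The four monomials $X$, $P$, $\frac12X^2P$, $\frac12XP^2$ of $H$ are the four kinds of vertices. A Morse graph with $k$ vertices of degree $3$ and $d$ double edges comes from $2^{k-d}$ pairings. So, as formal series in $t$,
\[
\la e^{\mathcal H/\hbar}\ra_{\hbar G^0}=\exp\sum_{g\ge0}\hbar^{g-1}F_g^\circ(t),
\]
where $F^\circ_g$ is defined like $F_g$, but gives each graph the weight $2^{-d}$. In particular $F_0^\circ=F_0$.

To remove the weight we mark an arbitrary set of double edges, which can be done in $2^d$ ways. Double edges are vertex-disjoint. A marked one, together with its endpoints, will be called a \emph{bead}. It has weight $t^2/2$, a lower half-edge pointing down and a higher one pointing up. This is the polynomial $D$, and therefore
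\begin{equation}\label{eq:all}
\la e^{\mathcal H/\hbar+D}\ra_{\hbar G^0}=\exp\sum_{g\ge0}\hbar^{g-1}F_g(t).
\end{equation}

Let $\phi(t)$ be the function on $\Omega$ whose value at $h$ is the generating series of the trees that can hang from the half-edge $h$. Let $G(t)$ be the generating kernel of the paths joining two half-edges, with a tree hanging from each inner vertex. Looking at the first vertex we find
\begin{equation}\label{eq:tree}
\phi=tG^0\bigl(1+\tfrac12\phi*\phi\bigr),
\end{equation}
\begin{equation}\label{eq:path}
G=G^0+MG,\qquad M\eta:=tG^0(\phi*\eta).
\end{equation}
These equations determine the two series. Their coefficients are nonnegative, $\phi$ is odd in $t$, and $G$ is even. The highest vertex of a Morse graph is a maximum, so differentiation in $t$ replaces it by a half-edge at $h_*:=(1,\dn)$. Thus
\begin{equation}\label{eq:top}
F_0'(t)=\phi(t)(h_*),\qquad\hbar\,\pa_t\la e^{\mathcal H/\hbar}\ra_{\hbar G^0}=\la\eta(h_*)e^{\mathcal H/\hbar}\ra_{\hbar G^0}.
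\end{equation}

\begin{lemma}[Pruning]\label{le:prune}
For every polynomial $f$,
\[
\la f(\eta)e^{\mathcal H/\hbar}\ra_{\hbar G^0}=e^{F_0/\hbar+F_1^\circ}\,\la f(\phi+\eta)e^{W(\eta)/\hbar}\ra_{\hbar G}.
\]
\end{lemma}

\begin{proof}
We may take $f=\eta(h_1)\cdots\eta(h_r)$. Call these half-edges \emph{legs}. The components without legs and with at most one cycle produce the exponential factor. A tree component whose only leg is $h$ produces $\phi(h)$. From all other components remove the hanging trees that contain no leg. Each surviving vertex either keeps its three edges, and has weight $W/\hbar$, or keeps two edges and has lost one tree. The maximal chains of vertices of the second kind sum to $\hbar G$.
\end{proof}

\section{Counting trees and paths}

\begin{lemma}\label{le:theta}
The function $\theta$ is analytic on $[0,\infty)$, $\theta'(0)=1$, and $\theta(E)\asymp E^{-1/3}$ as $E\to\infty$. It has exactly one critical point $E_c>0$, and $\theta''(E_c)<0$.
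\end{lemma}

\begin{proof}
The first two claims are clear from \eqref{eq:theta}. Along \eqref{eq:ham} the product $k=XP$ satisfies $\dot k=(X-P)(1+k/2)$. So it rises and then falls, and $\dot k^2=E^2-k(k+2)^2$. Define $U(y)=\sqrt k/(3k+2)$, where $e^y=k(k+2)^2$. A change of variables in $\int dk/\dot k$ gives
\[
\theta=2\int_0^\infty U(y-z)w(z)\,dz,\qquad y=\log E^2,\quad w(z)=(e^z-1)^{-1/2}.
\]
The function $e^{y/6}U(y)$ is bounded and has a positive limit at $+\infty$. Hence $\theta\asymp E^{-1/3}$, and $\theta$ has a maximum. Integrating by parts,
\[
\frac1{U(y)}\frac{d\theta}{dy}=2\int_0^\infty\Bigl(1-\frac{U(y-z)}{U(y)}\Bigr)|w'(z)|\,dz.
\]
Now $(\log U)'=\frac{(2-3k)(k+2)}{2(3k+2)^2}$, whose $k$-derivative is $-16(3k+2)^{-3}$. Thus $(\log U)''<0$, and the last integral has strictly negative $y$-derivative.
\end{proof}

For $E>0$ put $t=\theta(E)$ and $\phi_E(s)=(x(s),p(s))=(X(ts),P(ts))$. Equation \eqref{eq:tree} is the system $\dot x=-t\pa_PH$, $\dot p=t\pa_XH$ with $p(0)=x(1)=0$. So for $0<t\le\rho$ its nonnegative bounded solutions are exactly
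\[
\phi_\pm:=\phi_{E_\pm(t)}.
\]
The solution $\phi_-$ is analytic in $t\in[0,\rho)$, so its Taylor series is $\phi(t)$. By Pringsheim's theorem this series converges to $\phi_-$ on $[0,\rho)$. By monotone convergence and Dini's theorem it converges uniformly on $\Omega\times\{|t|\le\rho\}$. Iterating \eqref{eq:tree} from $0$ shows that $\phi_-\le\phi_+$. Note that \eqref{eq:top} now gives $F_0'=E_-$, the theorem of \cite{N1}.

Let $u(s)=\pa_E(X,P)(\tau)|_{\tau=ts}$, and let $v_\up(s)=u_\dn(1-s)$, $v_\dn(s)=u_\up(1-s)$ be its mirror image. Since $x(s)=p(1-s)$, both solve the linearized system
\begin{equation}\label{eq:lin}
\dot\eta_\dn=t\bigl(p\eta_\up+(x+p)\eta_\dn\bigr),\qquad-\dot\eta_\up=t\bigl(x\eta_\dn+(x+p)\eta_\up\bigr),
\end{equation}
with $u(0)=(1,0)$ and $v(1)=(0,1)$. The Wronskian $u_\up v_\dn-u_\dn v_\up$ is constant. It equals $u_\up(1)=\theta'(E)$, as one sees by differentiating $X(\theta(E))=0$. Define symmetric kernels by
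\begin{equation}\label{eq:C}
C_E(h,h')=u(h)v(h')\quad(h\le h'),\qquad G_E=C_E/\theta'(E)\quad(E\ne E_c).
\end{equation}
The kernel $C_E$ is analytic in $E$ for the supremum norm.

Let $M_E$ be the operator $M$ built from $\phi_E$. It is compact on bounded functions. Its fixed vectors are the solutions of \eqref{eq:lin} with $\eta_\dn(0)=\eta_\up(1)=0$, so $1-M_E$ is invertible exactly when $E\ne E_c$. The function $G_E(\cdot,h')$ solves \eqref{eq:lin} away from the height of $h'$, satisfies these boundary conditions, and has the same jump as $G^0(\cdot,h')$. This means that $G_E=G^0+M_EG_E$. Using Pringsheim's theorem again we get $G(t)=G_{E_-(t)}$ for $0<t<\rho$.

In particular $C_E\ge0$ for $E\le E_c$. Taking $h'=h_*$ we see that $u,v\ge0$. It follows that, uniformly for $E$ in compact subsets of $(0,E_c]$,
\begin{equation}\label{eq:bounds}
p\asymp s,\quad x\asymp1-s,\quad u_\dn\asymp s^2\lesssim v_\dn,\quad v_\up\asymp(1-s)^2\lesssim u_\up.
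\end{equation}
Indeed, $\dot p$ and $-\dot x$ are bounded and at least $t$. The first equation of \eqref{eq:lin} and $u_\up(0)=1$ give $u_\dn\asymp s^2$. The second gives $u_\up\ge t\int_s^1xu_\dn$. The rest follows by symmetry.

At $E=E_c$ the solutions $u,v$ are proportional. Being nonnegative mirror images, they are equal. Thus
\begin{equation}\label{eq:rank1}
C_{E_c}=u\otimes u,\qquad M_{E_c}u=u.
\end{equation}

\begin{lemma}\label{le:action}
We have $W(\phi_+-\phi_-)=2A(t)$. At $E=E_c$ we have $W(u)=\beta/6$.
\end{lemma}

\begin{proof}
The paths $\phi_\pm$ are critical points of $\mathcal S(\eta)=\mathcal H(\eta)-\int\eta_\up\dot\eta_\dn$ under the conditions $\eta_\dn(0)=\eta_\up(1)=0$. So $\frac d{dt}\mathcal S(\phi_\pm)=E_\pm$, whence $\mathcal S(\phi_-)-\mathcal S(\phi_+)=A$. The cubic $\lambda\mapsto\mathcal S(\phi_-+\lambda(\phi_+-\phi_-))$ has critical points $0,1$ and leading coefficient $W(\phi_+-\phi_-)$. This gives the first claim. As $t\to\rho$ we have $(\phi_+-\phi_-)/(E_+-E_-)\to u$ and $A\sim\frac\beta{12}(E_+-E_-)^3$, which gives the second.
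\end{proof}

\section{Generating functions}

From now on $E=E_-(t)$, $\delta=\theta'(E)$, $\phi=\phi_E$ and $C=C_E$.

We begin with $F_1^\circ$, which counts cycles with a tree hanging from each vertex. Take $t$ small and give each vertex of the cycle an extra weight $\lambda\in[0,1]$. This multiplies the right-hand sides of \eqref{eq:lin} by $\lambda$. Let $u^\lambda,v^\lambda$ be the corresponding solutions, $\Delta_\lambda=u^\lambda_\up(1)$ their Wronskian, and $G_\lambda$ the path kernel, given as in \eqref{eq:C}. Marking a vertex of the cycle yields
\[
\pa_\lambda F_1^\circ=\frac t2\bigl(\phi,\la\eta*\eta\ra_{G_\lambda}\bigr)=\frac{t\,(\phi,u^\lambda*v^\lambda)}{2\Delta_\lambda}-\frac t2\int_0^1(x+p)\,ds,
\]
where we used $u^\lambda_\up v^\lambda_\dn=u^\lambda_\dn v^\lambda_\up+\Delta_\lambda$. Integrating the $s$-derivative of $v^\lambda_\dn\pa_\lambda u^\lambda_\up-v^\lambda_\up\pa_\lambda u^\lambda_\dn$ over $[0,1]$ gives $\pa_\lambda\Delta_\lambda=-t(\phi,u^\lambda*v^\lambda)$. Since $\Delta_0=1$ and $\Delta_1=\theta'(E)$, we obtain
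\begin{equation}\label{eq:F1o}
F_1^\circ(t)=\Psi(E_-(t)),\qquad\Psi(E):=-\frac12\log|\theta'(E)|-\frac12\int_0^{\theta(E)}(X+P)\,d\tau.
\end{equation}

For higher genus we collect the diagrams of Lemma \ref{le:prune} by powers of $\hbar$. If $f$ is homogeneous of degree $r$, put
\[
L_n(f)=\frac{\la f\,W^{2n-r}\ra_C}{(2n-r)!}\quad(r\le2n),\qquad L_n(f)=0\quad(r>2n),
\]
and extend $L_n$ linearly. These diagrams have $2n-r$ cubic vertices and $3n-r$ edges, so
\[
[\hbar^n]\la fe^{W/\hbar}\ra_{\hbar G}=\delta^{r-3n}L_n(f).
\]
Finally set
\[
K_n=L_n(1),\qquad\tilde D(\eta)=D(\phi+\delta\eta)-D(\phi),\qquad\tilde K_n=\sum_{b=0}^{2n}\frac{L_n(\tilde D^b)}{b!}.
\]
By \eqref{eq:C}, $\tilde K_n$ is a finite sum of iterated integrals of products of $x,p,u,v$, with coefficients in $\mathbb Q[\theta,\theta']$. It is analytic in $E$, also at $E_c$. Apply Lemma \ref{le:prune} to the powers of $D$, use \eqref{eq:all}, and take logarithms. The term of order $\hbar^0$ is $F_1=F_1^\circ+D(\phi)$, and we arrive at our first theorem.

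\begin{theorem}\label{th:gf}
Let $E$ be the compositional inverse of $t=\theta(E)$. Then $F_1$ is given by \eqref{eq:torus}, and for $g\ge2$
\[
F_g(t)=\frac1{\theta'(E)^{3g-3}}\,[\hbar^{g-1}]\log\sum_{n\ge0}\tilde K_n(E)\hbar^n.
\]
\end{theorem}

\begin{ex}
Iteration of \eqref{eq:tree} and the relation $1/\theta'(E)=F_0''(t)$ give the following coefficients of $t^\nu/\nu!$ in the terms of \eqref{eq:torus}.
\[
\begin{array}{l|rrrr}
\nu&2&4&6&8\\\hline
-\frac12\log\theta'(E)&1&7/2&49&2983/2\\[2pt]
-\frac12\int(X+P)&-1&-3&-38&-1070\\[2pt]
\frac12\iint PX&0&1/2&5&257/2\\[2pt]\hline
N_1(\nu)&0&1&16&550
\end{array}
\]
The last row reproduces Arnold's numbers.
\end{ex}

We record for later use that \eqref{eq:top} and Lemma \ref{le:prune} imply
\begin{equation}\label{eq:deriv}
\frac d{dt}\log\bigl(e^{F_1^\circ}\delta^{-3m}K_m\bigr)=\frac{L_{m+1}(\eta(h_*))}{\delta^2K_m}.
\end{equation}
For $m=0$ this says that
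\begin{equation}\label{eq:tadpole}
\frac{\Psi'(E)}{\theta'(E)}=\frac{\theta(E)}2\bigl(G_E\la\eta*\eta\ra_{G_E}\bigr)(h_*).
\end{equation}
Both sides of \eqref{eq:tadpole} are meromorphic near $(0,\infty)$, so it also holds for $E>E_c$.

\section{Counting in fixed genus}

\begin{lemma}\label{le:slit}
For some $\rho'>\rho$, the series $\phi(t)$, $G(t)$ and all the $F_g(t)$ continue analytically to the disk $|t|<\rho'$ slit along the real rays $|t|\ge\rho$. Near $t=\rho$ we have, uniformly on $\Omega^2$,
\begin{equation}\label{eq:sing}
\delta\sim\sqrt{2\beta(\rho-t)},\qquad G(t)=\frac{C_{E_c}}{\sqrt{2\beta(\rho-t)}}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Near $\rho$ the function $E_-$ is analytic in $\sqrt{\rho-t}$, by Lemma \ref{le:theta}. This gives \eqref{eq:sing} and the continuation near $\rho$. Parity takes care of $-\rho$.

Let $|t|\le\rho$, $t\ne\pm\rho$. At heights in $(0,1)$ the coefficients of $t$ and $t^3$ in $\phi(t)$ are positive, so $|\phi(t)|<\phi(\rho)$ there. Suppose that $\eta=M\eta\ne0$. Then $|\eta|\le\rho G^0(|\phi(t)|*|\eta|)$. Pair this with $\phi(\rho)*u$, where $u$ is as in \eqref{eq:rank1}. We get
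\[
(u,\phi(\rho)*|\eta|)\le(u,|\phi(t)|*|\eta|),
\]
which is impossible because $u>0$ at heights in $(0,1)$. So $1-M$ is invertible. The implicit function theorem, applied to \eqref{eq:tree} in the space of continuous functions, continues $\phi$ near $t$, and then $G=(1-M)^{-1}G^0$ continues too. Finally, $F_0'$, $(F_1^\circ)'$, $D(\phi)$ and the $F_g$ with $g\ge2$ are finite sums of integrals of products of $t$, $\phi$ and $G$.
\end{proof}

We use the following form of the transfer theorem \cite[Thm.~VI.3, Cor.~VI.1, \S VI.5]{FS}. If an even function is analytic in such a slit disk and is $\sim(1-t/\rho)^{-\alpha}$ at $\rho$, with $\alpha>0$, then its coefficients of even order $\nu$ are $\sim2\nu^{\alpha-1}\rho^{-\nu}/\Gamma(\alpha)$. A bounded error term contributes $O(\nu^{-1}\rho^{-\nu})$.

\begin{theorem}\label{th:fixed}
For every fixed $g\ge0$, formula \eqref{eq:fixed} holds as $\nu\to\infty$.
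\end{theorem}

\begin{proof}
At $E=E_c$ we have $\tilde D=0$. So \eqref{eq:rank1} and Lemma \ref{le:action} give
\begin{equation}\label{eq:Kc}
\tilde K_m=K_m=\frac{(6m-1)!!}{(2m)!}W(u)^{2m}=e_m\beta^{2m}.
\end{equation}
By Theorem \ref{th:gf} and \eqref{eq:sing}, for $m\ge1$ and $t\to\rho$,
\[
F_{m+1}(t)\sim\kappa_m\Bigl(\frac\beta{8\rho^3}\Bigr)^{m/2}(1-t/\rho)^{-3m/2}.
\]
Similarly $tF_1'(t)\sim\frac14(1-t/\rho)^{-1}$ and $F_0''(t)\sim(2\beta\rho)^{-1/2}(1-t/\rho)^{-1/2}$. Now apply the transfer theorem.
\end{proof}

\section{A recurrence for large cubic diagrams}

Fix $E_0\in(0,E_c)$ and let $E$ range over $[E_0,E_c]$. The letter $c$ and all implied constants are independent of $E$, of the indices $m,n$, and of points of $\Omega$. Except in Lemma \ref{le:apriori} they may depend on the degrees of the polynomials involved.

Define
\[
T\eta=\tfrac t2C(\eta*\eta),\qquad q=\eta-T\eta,\qquad\psi=\frac{\phi_+-\phi_-}\delta,\qquad a=\tfrac12W(\psi)=\frac A{\delta^3}.
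\]
The last two extend continuously to $E_c$, with values $\psi=2u/\beta$ and $a=2/(3\beta^2)$. For $E<E_c$, a function $z$ satisfies $z=Tz$ exactly when $\phi+\delta z$ solves \eqref{eq:tree}. Hence \emph{$\psi$ is the only nonzero, nonnegative, bounded fixed point of $T$}. By \eqref{eq:rank1} this is also true at $E_c$. We put $\ell(\eta)=(1,\eta)/(1,\psi)$.

Equation \eqref{eq:ibp} and the definition of $L_n$ give two identities:
\begin{equation}\label{eq:SD}
L_n(q(h)f)=L_{n-1}(\pa_hf),
\end{equation}
\begin{equation}\label{eq:euler}
L_{n+1}(Wf)=2nL_n(f)-L_n(\mathcal Ef).
\end{equation}
Here $\mathcal E$ is the derivation that multiplies a homogeneous polynomial by its degree. Our aim is to show that $L_n/K_n$ is very close to evaluation at $\psi$.

The diagrams counted by $K_m$ have nonnegative weights. After division by $K_m$ these form a probability measure, whose expectation we denote by $\bE_m$. Given $s_0>0$, call a height \emph{central} if it lies in $[s_0,1-s_0]$. Call an edge central if both its ends belong to cubic vertices of central height.

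\begin{lemma}\label{le:central}
One can fix $s_0\in(0,\frac14)$ so that, for large $m$, the diagrams of $\tilde K_m$ with fewer than $m$ central edges have total weight at most $e^{-m}K_m$.
\end{lemma}

\begin{proof}
Restricting all heights to $[\frac14,\frac34]$ gives $K_m\ge c^{-m}m!$. Consider a diagram with $b$ beads, carrying $r\le2b$ half-edges, and with $k$ noncentral cubic vertices. It has at least $3m-4b-3k$ central edges. If this is less than $m$, then $b>m/4$ or $k>m/3$. The number of pairings is $(6m-2r-1)!!\le c^mm!\,(2m-r)!$, and $C$ is bounded. So the weight in question is at most $c^mm!\bigl((2s_0)^{m/3}+1/\lfloor m/4\rfloor!\bigr)$, with $c$ independent of $s_0$.
\end{proof}

Let $e=(h_1,h_2)$ be an edge, with $h_1\le h_2$ of heights $s_1,s_2$ and $C(h_1,h_2)>0$. Put
\[
J_e(f)=\frac{t\bigl(f,\,C(h_1,\cdot)*C(h_2,\cdot)\bigr)}{C(h_1,h_2)},\qquad w_e(h)=J_e\bigl(C(h,\cdot)\bigr).
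\]
If we subdivide $e$, join the new vertex to a leg $h$, and integrate over the new vertex, then the weight of the diagram is multiplied by $w_e(h)$. By \eqref{eq:bounds}, $w_e(h)\ge1/c$ when $e$ and $h$ are central.

\begin{lemma}\label{le:insert}
We have $J_e(\phi)\le c$ and $J_e(1)\le c(1+\alpha_e+\alpha'_e)$. Here $\alpha_e=1/s_1$ if $h_1$ points down, $\alpha'_e=1/(1-s_2)$ if $h_2$ points up, and these quantities are zero otherwise.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the heights between $s_1$ and $s_2$ contribute $O(1)$ to $J_e(f)$. The heights below $s_1$ contribute $t\,\frac{v(h_1)}{u(h_1)}\int_{s<s_1}f\cdot(u*u)$. For $f=1$ the integral is $O(s_1)$. For $f=\phi$ it is $O(s_1^2)$, since each monomial contains $p$ or $u_\dn$. By \eqref{eq:bounds} the quotient is $O(1)$ if $h_1$ points up and $O(s_1^{-2})$ if it points down. The heights above $s_2$ are symmetric.
\end{proof}

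\begin{lemma}\label{le:apriori}
For all $n\ge1$ and $r\ge0$ we have $K_n\asymp nK_{n-1}$ and
\[
S_{n,r}:=\sup_{h_1,\dots,h_r}L_n\bigl(\eta(h_1)\cdots\eta(h_r)\bigr)\le c^rK_n.
\]
\end{lemma}

\begin{proof}
Since $C=\delta G^0+MC$, the function $C(\cdot,h')$ has a nonincreasing $\up$-component and a nondecreasing $\dn$-component. So we may assume that every leg is $(0,\up)$ or $(1,\dn)$.

We first show that, in the diagrams of $L_n$ with such legs, the weighted mean of $\sum_e\alpha_e$ is $O(n)$. Fix the pairing, the directions, and the order of the $N\le2n$ vertex heights. The weight is then a function $\Pi$ on a simplex, a product of $O(n)$ values of $u$ and $v$. The flow of $\mathcal X=\sum_i(1-s_i)\pa_{s_i}$ maps the simplex into itself, so the divergence theorem gives $\int\mathcal X\Pi\le N\int\Pi$. By \eqref{eq:lin} and \eqref{eq:bounds},
\[
(1-s)\frac{\dot u_\dn}{u_\dn}\ge\frac1{cs}-c,\qquad\dot v_\dn\ge0,\qquad(1-s)\frac{|\dot u_\up|}{u_\up}\le c,\qquad(1-s)\frac{|\dot v_\up|}{v_\up}\le c.
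\]
Thus $\mathcal X\log\Pi\ge c^{-1}\sum\alpha_e-cn$, which proves the claim. The same holds for $\alpha'_e$ by symmetry, and so for $w_e(h)$ by Lemma \ref{le:insert}.

The last leg of a diagram either subdivides an edge of a smaller diagram, or is joined to a vertex carrying a loop, or is joined to another leg. Consequently
\begin{equation}\label{eq:S}
S_{n,r}\le cnS_{n-1,r-1}+c(r-1)S_{n-1,r-2}.
\end{equation}
Attaching one or two legs to distinct central edges gives lower bounds, by Lemma \ref{le:central}. For large $n$ we obtain
\[
L_n(\ell)\asymp nK_{n-1},\qquad n^2K_{n-2}\lesssim L_n(\ell\circ T)\lesssim n^2K_{n-2}+K_{n-1}.
\]
But $L_n(\ell)=L_n(\ell\circ T)$ by \eqref{eq:SD}. Hence $K_n\asymp nK_{n-1}$ for large $n$. This extends to all $n$, since each $K_n$ is positive and continuous in $E$. The bound on $S_{n,r}$ now follows from \eqref{eq:S} by induction on $r$, as $S_{n,r}=0$ for $r>2n$.
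\end{proof}

Let $T'z=tC(\psi*z)$ be the derivative of $T$ at $\psi$. It is compact and depends continuously on $E$. Moreover $1-T'$ is injective. Indeed, for $E<E_c$ a fixed vector of $T'$ is fixed by $M_{E_+}$. For $E=E_c$ the range of $T'$ is $\bR\psi$, and $T'\psi=2\psi$. So $(1-T')^{-1}$ is the identity plus an operator with uniformly bounded kernel. With $\zeta=\eta-\psi$ we have the identity
\begin{equation}\label{eq:zeta}
\zeta=(1-T')^{-1}(q+T\zeta).
\end{equation}

\begin{lemma}\label{le:stable}
For every $b>0$ there is $c$ such that $0\le z\le b$ and $\ell(z)\ge1/b$ imply
\[
|z-\psi|(h)\le|z-Tz|(h)+c\|z-Tz\|_2\qquad(h\in\Omega).
\]
\end{lemma}

\begin{proof}
As $\|Tz-T\psi\|_\infty\le c\|z-\psi\|_2$, it suffices to prove $\|z-\psi\|_2\le c\|z-Tz\|_2$. Suppose that $\|z-Tz\|_2/\|z-\psi\|_2\to0$ along a sequence of pairs $(E,z)$. The functions $Tz$ are uniformly Lipschitz. So along a subsequence $E$ converges, and $z$ converges in $L^2$ to a nonzero nonnegative fixed point, which must be $\psi$. This contradicts the inequality $\|z-\psi\|_2\le c\|z-Tz\|_2+c\|z-\psi\|_2^2$ given by \eqref{eq:zeta}.
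\end{proof}

We now represent $L_n$ approximately by a random function. Until the end of Step 3 below, $n$ is large, $\ve=n^{-1/8}$, and $m,m'$ denote indices within an arbitrary but fixed distance of $n$. Let $\bar h$ be the point obtained from $h$ by moving its height to the nearest point of $[\ve,1-\ve]$. Put $\bar\eta(h)=\eta(\bar h)$, and associate to a diagram of $K_m$ the function
\[
\Phi(h)=\frac1n\sum_ew_e(\bar h).
\]
By \eqref{eq:C} and \eqref{eq:bounds}, $C(\bar h,\cdot)\le c\ve^{-1}\phi$. Lemma \ref{le:insert} then gives $w_e(\bar h)\le c/\ve$, so $\Phi\le c/\ve$ always. Outside an event of probability $O(2^{-\sqrt n})$ we have the better bounds
\begin{equation}\label{eq:good}
\Phi\le c\ \text{ on }\Omega,\qquad\Phi\ge1/c\ \text{ at central heights}.
\end{equation}
The lower bound follows from Lemma \ref{le:central}. For the upper bound it suffices, by monotonicity, to treat two points $h$. With $r=\lfloor\sqrt n\rfloor$, Lemma \ref{le:apriori} gives
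\[
\bE_m\sum_{e_1,\dots,e_r\text{ distinct}}\ \prod_iw_{e_i}(\bar h)\le\frac{S_{m+r,r}}{K_m}\le(c_1n)^r.
\]
If $\Phi(h)\ge2c_1+1$, the sum is at least $(n\Phi(h)-cr/\ve)^r\ge(2c_1n)^r$. Markov's inequality proves the claim.

\begin{lemma}\label{le:rep}
Let $f_1,\dots,f_k$ be homogeneous polynomials of degree at most $3$, given by measures of bounded total variation, and let $r$ be the sum of their degrees. Then
\[
\Bigl|\frac{L_{m+r}\bigl(\prod_if_i(\bar\eta)\bigr)}{n^rK_m}-\bE_m\prod_if_i(\Phi)\Bigr|
\le c\sum_{\emptyset\ne S\subset\{1,\dots,k\}}\ve^{|S|}\sum_{m'=m}^{m+r}\bE_{m'}\prod_{i\notin S}|f_i(\Phi)|.
\]
\end{lemma}

\begin{proof}
Fix the positions of the $r$ legs. A diagram of $L_{m+r}$ has some number $j$ of tree components, each with at least two legs, and some components with one cycle, each with at least one leg. These components have bounded weights. Pruning the legs from the other components leaves a diagram of $K_{m+j}$.

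Suppose that a set $I$ of legs was pruned from its edge $e$. Restoring them in all possible ways multiplies the weight by a factor $w_e(I)$, and $w_e(I)\le c\ve^{-|I|}$. Indeed, these legs form at most $|I|$ trees attached along $e$. Each tree is represented by a function at most $c\ve^{-1}\phi$, because $Cf\le c\phi$ for bounded $f$. The bound follows by repeated use of $J_e(\phi)\le c$.

Define $w^c_e$ recursively by $w_e(I)=\sum\prod w_e^c(I')$, the sum being over the partitions of $I$ into blocks $I'$. Then $|w_e^c(I)|\le c\ve^{-|I|}$, and $w^c_e=w_e$ on singletons. The sum over all ways of distributing a set of legs among the edges becomes a sum over partitions of this set, with a factor $\sum_ew^c_e(I)$ for each block $I$.

We have thus expanded $L_{m+r}/(n^rK_m)$ as a finite sum over partitions of the legs into tree blocks, cycle blocks and edge blocks. A singleton edge block $\{\bar h\}$ contributes exactly $\Phi(h)$. Any other block $I$ contributes $O\bigl((n^{-1/2}\ve^{-1})^{|I|}\bigr)$; here we charge to each tree block a factor $O(n)$ from $K_{m+j}/K_m$.

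The partition into singleton edge blocks gives the main term. For any other partition, let $S$ be the set of indices $i$ such that some leg of $f_i$ is not a singleton edge block. Integration over the legs of the $f_i$ with $i\notin S$ gives $\prod_{i\notin S}f_i(\Phi)$. The remaining factor is $O\bigl((n^{-1/2}\ve^{-3})^{|S|}\bigr)=O(\ve^{|S|})$.
\end{proof}

\begin{proposition}\label{pr:conc}
Let $b_{n,k}=\sup|L_n(\zeta(h_1)\cdots\zeta(h_k))|/K_n$. Then $b_{n,k}=O(n^{-1})$ for $k\ge1$, and $b_{n,k}=O(n^{-2})$ for $k\ge3$.
\end{proposition}

\begin{proof}
We use three ideals of polynomials. The ideal $\gi$ is generated by the $q(h)$ and the constant $\ve$. The ideal $\gp$ is generated by the linear forms $\eta(h)-\ell(\eta)\psi(h)$. The ideal $\gm$ is generated by the $\zeta(h)$. Membership is meant with bounds: an element of a product of $k$ ideals is a sum of boundedly many integrals, against measures of bounded total variation, of products of $k$ generators and a monomial of bounded degree. We write $\bL(f)=O(\cdot)$ if $L_m(f)/K_m=O(\cdot)$ for $m$ within any fixed distance of $n$.

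An application of \eqref{eq:SD} removes one factor $q$, destroys at most one other generator, and gains a factor $K_{m-1}/K_m=O(\ve^8)$. Therefore
\begin{equation}\label{eq:rule}
\bL(\gp^i)=O(\ve^{i/2})\ \text{ for all }i\le k\quad\Longrightarrow\quad\bL(\gp^k\gi^j)=O(\ve^{k/2+j})\ \text{ for all }j.
\end{equation}
For $k=0$ the hypothesis holds by Lemma \ref{le:apriori}. Since $\int|C(h,\cdot)-C(\bar h,\cdot)|\le c\ve$, we also have
\[
\eta(h)-\bar\eta(h)=q(h)-q(\bar h)+\bigl(T\eta(h)-T\eta(\bar h)\bigr)\in\gi.
\]

\smallskip\noindent\emph{Step 1: $\Phi$ is nearly proportional to $\psi$.} The cubic form
\[
Q_h(\eta)=\ell(T\eta)\,\eta(h)-\ell(\eta)\,T\eta(h)=\ell(T\eta)\,q(h)-\ell(q)\,T\eta(h)
\]
lies in $\gi$. So does $Q_h(\bar\eta)$, and hence $\bL(Q_h(\bar\eta)^k)=O(\ve^k)$. For even $k$ set
\[
y(d)=1+\ve^{-k}\max_{|m-n|\le d}\sup_h\bE_mQ_h(\Phi)^k.
\]
Lemma \ref{le:rep} and H\"older's inequality give $y(d)\le c\,y(d+3k)^{1-1/k}$. Starting from the trivial bound $y=O(\ve^{-4k})$, a bounded number of iterations yields $y(d)=O(\ve^{-k/2})$. Thus $\bE_mQ_h(\Phi)^k=O(\ve^{k/2})$.

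On the event \eqref{eq:good} we have $\ell(\Phi)\asymp\ell(T\Phi)\asymp1$. The function $z=\ell(\Phi)\Phi/\ell(T\Phi)$ then satisfies $|z-Tz|(h)\le c|Q_h(\Phi)|$, and Lemma \ref{le:stable} applies to it. The complementary event is negligible because $\Phi\le c/\ve$. We conclude that for every $k$
\[
\bE_m|\Phi(h)-\ell(\Phi)\psi(h)|^k=O(\ve^{k/2}),\qquad\bE_m\Phi(h)^k=O(1).
\]

\smallskip\noindent\emph{Step 2: $\bL(\gp^k)=O(\ve^{k/2})$.} Let $f\in\gp^k$. Step 1, H\"older's inequality and Lemma \ref{le:rep} with linear $f_i$ give $\bL(f(\bar\eta))=O(\ve^{k/2})$. Moreover $f(\bar\eta)-f(\eta)\in\sum_{j=1}^k\gp^{k-j}\gi^j$. The claim follows from \eqref{eq:rule} by induction on $k$.

\smallskip\noindent\emph{Step 3: $\bL(\gm^k)=O(\ve^{k/2})$.} Modulo $\gp$ we have $\eta(h)\zeta(h')\equiv(\ell^2-\ell)\psi(h)\psi(h')$ and $\ell(q)\equiv\ell-\ell^2$. Hence $W\gm\subset\gp+\gi$, and $\bL(W^kf)=O(\ve^{k/2})$ for $f\in\gm^k$. Since $\mathcal E\gm^k\subset\gm^{k-1}$, identity \eqref{eq:euler} and induction on $k$ give
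\[
\frac{|L_m(f)|}{K_m}\le c\,\frac{|L_{m+1}(Wf)|}{K_{m+1}}+O\bigl(n^{-1}\ve^{(k-1)/2}\bigr)\qquad(f\in\gm^k).
\]
Applying this $k$ times proves the claim. In other words, $b_{n,k}=O(n^{-k/16})$ for every $k$.

\smallskip\noindent\emph{Step 4: the sharp order.} Substitute \eqref{eq:zeta} for one factor $\zeta$ and use \eqref{eq:SD}. With $b_{n,-1}=0$ this gives
\[
b_{n,k}\le c\bigl(b_{n,k+1}+n^{-1}b_{n-1,k-2}\bigr)\qquad(k\ge1).
\]
Descending from $k=16$ we find $b_{n,k}=O(n^{-1})$ for all $k\ge1$. For $k\ge3$ the last term is now $O(n^{-2})$, and we descend once more from $k=32$.
\end{proof}

The recurrence follows at once. Using $\psi=T\psi$ and the symmetry of $C$, one checks that
\[
W(\eta)=2a+W(\zeta)-\tfrac t2(\psi*\psi,q).
\]
Apply $L_{n+1}$. By \eqref{eq:SD}, \eqref{eq:euler} and Proposition \ref{pr:conc},
\begin{equation}\label{eq:rec}
aK_{n+1}=nK_n\bigl(1+O(n^{-2})\bigr).
\end{equation}

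\section{Counting in large genus}

Put $t_0=\theta(E_0)$ and $m=g-1$. We first estimate $F_g$ on the real axis.

\begin{proposition}\label{pr:real}
As $m\to\infty$, uniformly for $t\in[t_0,\rho)$,
\[
F_{m+1}(t)\sim\frac{(m-1)!}{2\pi}\,B(t)A(t)^{-m}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, the ratio $K_ma^m/(m-1)!$ converges uniformly on $[E_0,E_c]$ to a positive continuous function $R$. By \eqref{eq:Kc} and Stirling's formula, $R(E_c)=1/(2\pi)$.

To identify $R$, let $t$ stay in a compact subset of $[t_0,\rho)$ and write $G_+=G_{E_+}$. Comparing \eqref{eq:path} for $\phi_-$ and for $\phi_+$ gives $G_+=G+T'G_+$, that is, $(1-T')^{-1}C=\delta G_+$. From \eqref{eq:zeta}, \eqref{eq:SD} and Proposition \ref{pr:conc} we get, in turn,
\begin{align*}
L_{m+1}\bigl(\zeta(h)\zeta(h')\bigr)/K_m&=\delta G_+(h,h')+O(1/m),\\
L_{m+1}\bigl(\zeta(h_*)\bigr)/K_m&=\tfrac t2\delta^2\bigl(G_+\la\eta*\eta\ra_{G_+}\bigr)(h_*)+O(1/m).
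\end{align*}
By \eqref{eq:tadpole}, the last main term is $\delta^2\frac d{dt}\Psi(E_+)$. Also $\psi(h_*)=(E_+-E_-)/\delta=-A'/\delta$. So \eqref{eq:deriv} and \eqref{eq:rec} yield
\[
\frac d{dt}\log\bigl(e^{\Psi(E_-)}\delta^{-3m}K_m\bigr)=-m\frac{A'}A+\frac d{dt}\Psi(E_+)+O(1/m).
\]
Integrate and let $m\to\infty$. We see that $R$ is a constant multiple of $e^{\Psi(E_+)-\Psi(E_-)}$. This exponential tends to $1$ as $t\to\rho$, so the constant is $1/(2\pi)$.

Next we restore the beads. By Proposition \ref{pr:conc}, $L_m(\tilde D^b)/K_m\to\tilde D(\psi)^b$ for each $b$. By Lemma \ref{le:apriori} this ratio is at most $c^b$. Hence $\tilde K_m/K_m\to e^{D(\phi_+)-D(\phi_-)}$ uniformly, and so $\tilde K_m\sim(m-1)!\,Ba^{-m}/(2\pi)$.

Finally, $\delta^{3m}F_{m+1}$ is the weight of the connected diagrams of $\tilde K_m$. The others weigh at most $\sum_{j=1}^{m-1}\tilde K_j\tilde K_{m-j}$. This is $O(\tilde K_m/m)$, because $\tilde K_j\asymp(j-1)!\,a^{-j}$ for all $j\ge1$.
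\end{proof}

\begin{theorem}\label{th:large}
The function $\mu$ is an increasing diffeomorphism $(0,\rho)\to(2,\infty)$. For every $\ve>0$, formula \eqref{eq:large} holds as $g\to\infty$, uniformly over all even $\nu$ with $g\le(\frac12-\ve)\nu$.
\end{theorem}

\begin{proof}
For $t\in[t_0,\rho)$ put $\omega=1-t/\rho$. Let $Y$ be the random even integer with $\bE z^Y=F_g(tz)/F_g(t)$. We shall prove a local limit theorem for $Y$. It suffices to consider sequences along which $m\to\infty$ and $t$ converges in $[t_0,\rho]$.

Near $\rho$, the difference $E_+-E_-$ is an odd analytic function of $\sqrt{\rho-t}$ with a simple zero. So $A(t)\omega^{-3/2}$ is positive and analytic on $(0,\rho]$. It follows that $\omega^2t\mu'(t)$ has a finite limit $\varsigma$ along our sequence, and that $(\log A)'''=O(\omega^{-3})$. The function $B$ is positive and continuous on $[t_0,\rho]$. Set $Y^*=\omega(Y-m\mu(t))/\sqrt m$. Proposition \ref{pr:real}, with $t_0$ slightly decreased, and Taylor's formula give $\bE e^{yY^*}\to e^{\varsigma y^2/2}$ for every real $y$. Thus $Y^*$ converges in law to a centered normal variable of variance $\varsigma\ge0$.

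We need two bounds on $\chi(\vartheta)=F_g(te^{i\vartheta})/F_g(t)$ for $|\vartheta|\le\pi/2$. Write $F_g$ as a sum over connected diagrams with edge kernel $G$. The weights of edges, vertices and beads are power series in $t$ with nonnegative coefficients.

Let $e$ be a central edge. By \eqref{eq:sing} and the transfer theorem, $[t^{2j}]G(e)\ge c^{-1}j^{-1/2}\rho^{-2j}$ for $j\ge j_0$, uniformly in $e$. Also $G(t)\le c\omega^{-1/2}$. So each term with $J\le j\le2J$, where $J=\lceil j_0/\omega\rceil$, carries a fraction at least $\omega/c$ of $G(t)(e)$. Comparison with the uniform law on these values of $j$ gives
\[
|G(te^{i\vartheta})(e)|\le\bigl(1-c^{-1}\min(1,\vartheta^2/\omega^2)\bigr)G(t)(e).
\]
Together with Lemma \ref{le:central} this yields the first bound,
\begin{equation}\label{eq:chi1}
|\chi(\vartheta)|\le\exp\bigl(-c^{-1}m\min(1,\vartheta^2/\omega^2)\bigr)+ce^{-m}.
\end{equation}
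Next, $\|G(te^{i\vartheta})\|_\infty\le c|\vartheta|^{-1/2}$ by Lemma \ref{le:slit}. Counting pairings as in Lemma \ref{le:central} gives $|F_g(te^{i\vartheta})|\le c^mm!\,|\vartheta|^{-3m/2}$. Since $F_g(t)\ge c^{-m}m!\,\omega^{-3m/2}$, we obtain the second bound,
\begin{equation}\label{eq:chi2}
|\chi(\vartheta)|\le(c_2\omega/|\vartheta|)^{3m/2}.
\end{equation}

Taking $\vartheta=\omega/\sqrt m$ in \eqref{eq:chi1} shows that $\varsigma>0$. Since $t$ may be constant and $t_0$ is arbitrary, $\mu'>0$ on $(0,\rho)$. Clearly $\mu\to\infty$ at $\rho$. As $t\to0$, Lemma \ref{le:theta} gives $E_+\asymp t^{-3}$ and so $A\asymp t^{-2}$. The monotone function $\mu=-d\log A/d\log t$ must therefore tend to $2$. This proves the first assertion.

If $g\le(\frac12-\ve)\nu$, the solution of $m\mu(t)=\nu$ is at least some $t_0(\ve)>0$. For this $t$,
\[
\frac{N_g(\nu)\,t^\nu}{\nu!\,F_g(t)}=\frac1\pi\int_{-\pi/2}^{\pi/2}\chi(\vartheta)e^{-i\nu\vartheta}\,d\vartheta.
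\]
By \eqref{eq:chi2}, the range $|\vartheta|\ge2c_2\omega$ contributes $O(\omega2^{-m})$. In the remaining range substitute $\vartheta=y\omega/\sqrt m$. The integrand becomes $\bE e^{iyY^*}$, which tends to $e^{-\varsigma y^2/2}$. By \eqref{eq:chi1} it is bounded by $e^{-y^2/c}+ce^{-m}$, on an interval of length $O(\sqrt m)$. So the right-hand side is asymptotic to
\[
\frac{\omega}{\pi\sqrt m}\sqrt{\frac{2\pi}\varsigma}\sim\frac2{\sqrt{2\pi m\,t\mu'(t)}}.
\]
Combining this with Proposition \ref{pr:real} gives \eqref{eq:large}.
\end{proof}

\section{On Morse functions with few extrema}

Theorem \ref{th:gf} determines $N_g(\nu)$ for all $g$ and $\nu$. Our asymptotic results, however, leave out the range $g=\frac\nu2-o(\nu)$, in which almost all critical points are saddles. There the solution of $\mu(t)=\nu/(g-1)$ tends to $0$ and $E_+(t)$ tends to infinity. The function $\psi$ is no longer uniformly bounded, and the constants of Section 7 are not uniform. We do not know how far into this range \eqref{eq:large} remains valid.

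\end{document}
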